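\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[The Boltzmann equation with large amplitude data: a short proof]{A short proof of global well-posedness for the Boltzmann equation with large amplitude initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan, Huang, Wang and Yang proved that the cutoff Boltzmann equation in the whole space or torus has a unique global mild solution if the initial perturbation of a Maxwellian is bounded in a weighted $L^\infty$ norm and has small relative entropy and small $L^1_xL^\infty_v$ norm. We give a short, self-contained proof for all hard and soft potentials $-3<\gamma\le1$. The solution is compared with the explicit solution of a linear relaxation equation. A single Duhamel step shows that the two are close in $L^\infty_xL^q_v$, and a scalar differential inequality then gives the $L^\infty$ bound. The argument needs no smallness of the $L^1_xL^\infty_v$ norm and allows velocity weights of lower order.
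\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for the Boltzmann equation
\begin{equation}\label{BE}
F_t+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
for a density $F(t,x,v)\ge0$ of particles at position $x\in\Omega=\R^3$ or $\T^3$ with velocity $v\in\R^3$. The collision operator is $Q(F,G)=Q_+(F,G)-R(F)G$, where
\[
Q_+(F,G)(v)=\int_{\R^3}\int_{\Sph^2}B\,F(u')G(v')\,d\omega du,\qquad
R(F)(v)=\int_{\R^3}\int_{\Sph^2}B\,F(u)\,d\omega du,
\]
and
\[
u'=u+[(v-u)\cdot\omega]\omega,\qquad v'=v-[(v-u)\cdot\omega]\omega .
\]
With $\theta\in[0,\pi]$ the angle between $v-u$ and $\omega$, we assume Grad's cutoff condition
\begin{equation}\label{kernel}
B=|v-u|^\gamma b(\theta),\qquad -3<\gamma\le1,\qquad 0\le b(\theta)\le C|\cos\theta|,
\end{equation}
where the fixed function $b$ does not vanish almost everywhere.

Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, and let $\nu=R(\mu)$ be its collision frequency, so that $Q_+(\mu,\mu)=\nu\mu$. The conservation laws for the defect mass, momentum and energy read
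\begin{equation}\label{cons}
\int_\Omega\int_{\R^3}(1,v,|v|^2)\,(F(t)-\mu)\,dvdx=\int_\Omega\int_{\R^3}(1,v,|v|^2)\,(F_0-\mu)\,dvdx=:(M_0,J_0,E_0).
\end{equation}
With $\Phi(s)=s\ln s-s+1\ge0$, the entropy inequality reads
\begin{equation}\label{ent}
\E(F(t))\le\E(F_0),\qquad\text{where}\quad \E(F):=\int_\Omega\int_{\R^3}\mu\,\Phi(F/\mu)\,dvdx .
\end{equation}
Since $F\ln F-\mu\ln\mu=\mu\Phi(F/\mu)+(1+\ln\mu)(F-\mu)$, under \eqref{cons} we have
\[
\E(F)=\int_\Omega\int_{\R^3}(F\ln F-\mu\ln\mu)\,dvdx+\Big[\frac32\ln(2\pi)-1\Big]M_0+\frac12E_0 .
\]
Thus $\E$ is the functional used in \cite{DHWY}, and \eqref{ent} is equivalent to the defect entropy inequality stated there.

\medskip

General accounts of the Cauchy theory are given in \cite{CIP,Vi}. For large data, DiPerna and Lions \cite{DL} constructed global renormalized solutions. Unique solutions were obtained locally in time by Kaniel and Shinbrot \cite{KS}, globally near vacuum by Illner and Shinbrot \cite{IS}, and globally near $\mu$ by Ukai \cite{Uk}. Guo \cite{Guo2,Guo} developed an $L^\infty$ theory near $\mu$ from Vidav's iteration of the Duhamel formula \cite{Vidav}, and in \cite{Guo} he closed the estimates by means of the entropy.

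Duan, Huang, Wang and Yang \cite{DHWY} showed that the amplitude of the perturbation may be large, provided that its entropy and its $L^1_xL^\infty_v$ norm are small. Their proof combines an $L^\infty_xL^1_v$ estimate with a double Duhamel iteration. It rests on Grad's kernel bounds, refined by means of the splitting of Strain and Guo \cite{SG}. The method was carried to other function spaces in \cite{Li,Cao}. Duan and Wang \cite{DW} treated bounded domains, with data small in $L^2$, by using the full loss term as a damping. Smallness of the entropy alone was shown to suffice by Duan, Ko and Lee \cite{DKL} for hard potentials with specular reflection, and by Ko, Lee and Park \cite{KLP} for soft potentials on $\T^3$ with a time-dependent Gaussian weight. See \cite{KK,KLS} for recent extensions and \cite{HJKLP} for a conditional theory without smallness. The proofs in \cite{DW,DKL,KLP,KK,KLS} follow the solution until its amplitude is small and then appeal to a small-data theorem; in this way they also obtain convergence to equilibrium.

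Our aim is a direct proof of the global existence theorem of \cite{DHWY}. Write
\[
\jb v=(1+|v|^2)^{1/2},\qquad w_\beta=\jb v^\beta,\qquad F=\mu+\sqrt\mu f .
\]
A \emph{mild solution} is a function $F$ such that $w_\beta f$ is bounded on bounded time intervals and \eqref{BE} holds in integrated form along the characteristics $t\mapsto(x+tv,v)$. By the integrating factor $e^{\nu t}$, this is equivalent to the Duhamel formula used in \cite{DHWY}.

\begin{theorem}[Global Existence]\label{main}
Let $\Omega=\T^3$ or $\R^3$, assume \eqref{kernel}, and let $\beta\ge\frac32$ and $\bar M\ge1$. There is $\varepsilon_0>0$, depending only on $B,\beta,\bar M$, with the following property. If $F_0=\mu+\sqrt\mu f_0\ge0$ satisfies
\begin{equation}\label{data}
\|w_\beta f_0\|_{L^\infty}\le\bar M,\qquad \operatorname*{ess\,sup}_v\int_\Omega|f_0|\,dx<\infty,\qquad \E(F_0)\le\varepsilon_0,
\end{equation}
then \eqref{BE} has a unique global mild solution $F=\mu+\sqrt\mu f$. It is nonnegative, it satisfies \eqref{cons} and \eqref{ent}, and
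\[
\sup_{t\ge0}\|w_\beta f(t)\|_{L^\infty}\le\tilde C_1\bar M^2,
\]
where $\tilde C_1$ depends only on $B$ and $\beta$. If $f_0$ is continuous, then $f$ is continuous on $[0,\infty)\times\Omega\times\R^3$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{DHWY}, which has the same conclusions and assumes $\beta>\max\{3,3+\gamma\}$ and $\E(F_0)+\|f_0\|_{L^1_xL^\infty_v}\le\varepsilon_0$. Indeed, the middle quantity in \eqref{data} is at most $\|f_0\|_{L^1_xL^\infty_v}$. Its finiteness is automatic on $\T^3$, and on $\R^3$ it serves only to justify \eqref{cons} and \eqref{ent}. The decay rates on the torus, which are separate theorems in \cite{DHWY}, are not considered here.
\end{remark}

As in \cite{DHWY}, any initial vacuum disappears in finite time.

\begin{corollary}[Positive Lower Bound of Density]\label{cor}
If $\varepsilon_0$ is small enough, there is $T_0>0$ such that $|\int_{\R^3}F(t,x,v)\,dv-1|\le\frac34$ for all $t\ge T_0$ and $x\in\Omega$.
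\end{corollary}

The idea of the proof is to compare $F$ with
\begin{equation}\label{Fbar}
\bar F(t,x,v):=e^{-\nu(v)t}F_0(x-tv,v)+\big(1-e^{-\nu(v)t}\big)\mu(v),
\end{equation}
which solves the relaxation equation $\bar F_t+v\cdot\nabla_x\bar F=\nu(\mu-\bar F)$. The first term of $\bar F$ carries the large oscillations, and we never try to show that it is small. What matters is that $\bar F$ is a convex combination of $F_0$ and $\mu$. Hence its gain term is $O(\bar M^2)$, and its collision frequency is at least $c\nu$ for $t\ge1$. One Duhamel step and the entropy inequality show that $F-\bar F$ is small in a weighted $L^q_v$ norm at every $(t,x)$. This norm controls both $Q_+$ and $R$, so $F$ inherits these two properties of $\bar F$. Along each characteristic, the equation then reduces to a linear differential inequality.

In this way we avoid the kernel of the linearized operator and its splitting, the second Duhamel iteration, and the small-data theory. Several ingredients are borrowed. The combination of entropy with the change of variables $v\mapsto x-sv$ is from \cite{Guo}, and its use to make a velocity integral of a large solution small is the central idea of \cite{DHWY}. The use of $R(F)$ as a damping is from \cite{DW}. Bounds on the gain term by a supremum norm times a velocity integral appear in \cite{GPV,DHWY,DW,KLP}. Our version is proved by H\"older's inequality and a change of variables of the type used in \cite{ADVW}, which we derive by radial symmetrization in the spirit of \cite{AC}. The comparison with \eqref{Fbar}, which ties these together, appears to be new.

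Section 2 contains the local existence result and three lemmas. Theorem \ref{main} is proved in Section 3. The collision estimate and the local existence result are proved in the appendix. The only facts we quote are the collision invariants and Boltzmann's inequality, stated in \eqref{classical}.

\medskip

\noindent{\bf Notations.} Positive constants $c,C$ depend only on $B$ and $\beta$, and further dependence is shown by subscripts. We write $D=\partial_t+v\cdot\nabla_x$ for the derivative along characteristics, and put
\[
m(v):=\frac{\sqrt{\mu(v)}}{w_\beta(v)},\qquad q:=14+\frac3{3+\gamma},
\]
so that $w_\beta f=(F-\mu)/m$. We use the two norms
\[
[H]:=\Big\|\jb v^{-1/2}\frac Hm\Big\|_{L^q(\R^3_v)},\qquad
\|H\|_*:=\sup_v\frac1{\sqrt{\mu(v)}}\int_\Omega|H(x,v)|\,dx .
\]
Note that $[m]<\infty$, and that $[H]$ is a function of $(t,x)$ if $H=H(t,x,v)$. We fix a Borel representative of $F_0$ for which the hypotheses hold everywhere (a continuous $F_0$ needs no change). The estimates on the solution are then pointwise.

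\section{Preliminaries}

We begin with the local theory. Its proof is in Section \ref{sec:local}.

\begin{proposition}[Local Existence]\label{local}
There is $c_*>0$ with the following property. If $0\le F_0\le Lm$, $\mu\le Lm$ and $\|F_0-\mu\|_*<\infty$, then \eqref{BE} has a mild solution on $[0,c_*/L]$ such that
\[
0\le F\le2Lm,\qquad \sup_t\|F(t)-\mu\|_*<\infty,
\]
and \eqref{cons}, \eqref{ent} hold. It is continuous if $F_0$ is. Moreover, on any time interval, a nonnegative mild solution is the only mild solution with its initial data.
\end{proposition}

If $a>-3$ and $\psi$ is a positive continuous function with $\psi=O(\mu^{1/4})$, then
\begin{equation}\label{conv}
c_{a,\psi}\jb v^a\le\int_{\R^3}|v-u|^a\psi(u)\,du\le C_{a,\psi}\jb v^a .
\end{equation}
Indeed, the ball $|v-u|\le1$ contributes $O(e^{-c|v|^2})$, and outside it the ratio $|v-u|/\jb v$ lies between $1/(2\jb u)$ and $\jb u$. In particular, $c\jb v^\gamma\le\nu\le C\jb v^\gamma$.

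All collision terms will be dominated by the positive linear operators
\[
\K_+H:=Q_+(H,m)+Q_+(m,H),\qquad \K H:=\K_+H+R(H)m .
\]
For instance, bilinearity gives
\begin{equation}\label{lip}
|Q_+(F,F)-Q_+(G,G)|\le A\,\K_+|F-G|\qquad\text{if }|F|,|G|\le Am .
\end{equation}
The following lemma, proved in Section \ref{sec:coll}, is the only estimate on the collision operator that we need.

\begin{lemma}\label{coll}
For every $H=H(v)\ge0$,
\begin{equation}\label{KR}
\K_+H\le C\jb v^{\gamma-1}m\,[H],\qquad R(H)\le C\nu\,[H].
\end{equation}
In particular, $\K H\le C\nu m[H]$ and $Q_+(m,m)\le C\jb v^{\gamma-1}m\le Cm$. Moreover,
\begin{equation}\label{Kmu}
\K\sqrt\mu\le C\sqrt\mu .
\end{equation}
\end{lemma}

The next lemma is a variant of the entropy estimate of Guo \cite{Guo}.

\begin{lemma}\label{entropy}
Let $F=F(v)$ satisfy $0\le F\le Am$, and let $\mu\le Am$. Then, for every $N\ge1$,
\[
[F-\mu]^q\le\frac{C_A}N+C_{A,N}\int_{\R^3}\mu\,\Phi(F/\mu)\,dv .
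\]
\end{lemma}

\begin{proof}
Since $|F-\mu|\le Am$, the region $|v|>N$ contributes at most $CA^q/N$. Since $\Phi(1)=\Phi'(1)=0$ and $\Phi''(s)=1/s$, Taylor's formula gives
\[
\mu\,\Phi(F/\mu)\ge\frac{(F-\mu)^2}{2\max\{F,\mu\}}\ge\frac{(F-\mu)^2}{2Am}.
\]
Hence $|(F-\mu)/m|^q\le2A^{q-1}m^{-1}\mu\Phi(F/\mu)$, and $m^{-1}\le C_N$ for $|v|\le N$.
\end{proof}

Finally, we record the dispersive effect of free transport.

\begin{lemma}\label{disp}
For every function $\phi\ge0$ on $\Omega$, every $x\in\Omega$ and every $s>0$,
\[
\int_{\R^3}\jb v^{-4}\phi(x-sv)\,dv\le C(1+s^{-3})\int_\Omega\phi\,dy .
\]
\end{lemma}

\begin{proof}
If $\Omega=\T^3$, regard $\phi$ as periodic; a cube of side $s$ meets at most $C(1+s)^3$ period cells. So in both cases, for $I_k=k+[0,1]^3$ with $k\in\mathbb Z^3$,
\[
\int_{I_k}\phi(x-sv)\,dv=s^{-3}\int_{x-sI_k}\phi\,dy\le C(1+s^{-3})\int_\Omega\phi\,dy .
\]
Multiply by $\jb k^{-4}$ and sum over $k$.
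\end{proof}

\section{Global Estimates}

Let $F_0$ satisfy \eqref{data}, and put $L:=\bar M+\sup_vw_\beta\sqrt\mu\le C\bar M$. Then $F_0\le Lm$ and $\mu\le Lm$, so the function \eqref{Fbar} satisfies
\begin{equation}\label{Fbarbounds}
(1-e^{-\nu t})\mu\le\bar F\le Lm .
\end{equation}
In the next two subsections, $F$ is a mild solution on $[0,T]$ satisfying \eqref{ent} and the a priori bound
\begin{equation}\label{apriori}
0\le F\le Am\qquad\text{for some }A\ge L .
\end{equation}
No constant will depend on $T$.

\subsection{Weighted $L^\infty$ estimate}

We first show that closeness to $\bar F$ yields a bound independent of $A$.

\begin{lemma}\label{sup}
There are $\delta_0>0$ and $C_1\ge1$, depending only on $B$ and $\beta$, such that if
\[
\delta:=\sup_{[0,T]\times\Omega}[F-\bar F]\le\min\{\delta_0,1/A\},
\]
then $F\le C_1L^2m$ on $[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{lip}, \eqref{Fbarbounds} and Lemma \ref{coll},
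\[
Q_+(F,F)\le L^2Q_+(m,m)+A\,\K_+|F-\bar F|\le C(L^2+A\delta)\jb v^{\gamma-1}m\le C_2L^2\min\{1,\nu\}\,m .
\]
By \eqref{conv}, there is $c_0>0$ such that $R\big((1-e^{-\nu})\mu\big)\ge2c_0\nu$. Hence, for $t\ge1$ and $\delta_0$ small, \eqref{Fbarbounds} and \eqref{KR} give
\[
R(F)\ge R(\bar F)-R(|F-\bar F|)\ge(2c_0-C\delta)\nu\ge c_0\nu .
\]
Now $DF=Q_+(F,F)-R(F)F$, and $R(F)\ge0$ at all times. Therefore $y(t):=F(t,x+tv,v)/m(v)$ satisfies
\[
y(0)\le L,\qquad y'\le C_2L^2\ \text{ for }t\le1,\qquad y'\le\nu\,(C_2L^2-c_0y)\ \text{ for }t\ge1 .
\]
It follows that $y\le\max\{L+C_2L^2,\,C_2L^2/c_0\}\le C_1L^2$.
\end{proof}

\subsection{$L^\infty_xL^q_v$ estimate}

The hypothesis of Lemma \ref{sup} follows from smallness of the entropy.

\begin{lemma}\label{avg}
For every $N\ge1$,
\[
\sup_{[0,T]\times\Omega}[F-\bar F]^q\le\frac{C_A}N+C_{A,N}\,\E(F_0).
\]
\end{lemma}

\begin{proof}
The difference $F-\bar F$ vanishes at $t=0$. Since $(D+\nu)\bar F=\nu\mu=Q_+(\mu,\mu)$, it solves
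\[
(D+\nu)(F-\bar F)=Q_+(F,F)-Q_+(\mu,\mu)-R(F-\mu)F .
\]
By \eqref{lip} and Lemma \ref{coll}, the right side is at most $A\,\K|F-\mu|\le CA\nu m[F-\mu]$ in absolute value. Hence
\[
\frac{|F-\bar F|}m(t,x,v)\le CA\int_0^t\nu e^{-\nu s}\,[F-\mu](t-s,x-sv)\,ds .
\]
The measure $\nu e^{-\nu s}ds$ has mass at most one, and
\[
(1+s)^2\nu e^{-\nu s}\le C(\nu+\nu^{-1})\le C\jb v^3 .
\]
Take $q$-th powers, apply Jensen's inequality, multiply by $\jb v^{-q/2}\le\jb v^{-7}$, and integrate in $v$. This gives
\[
[F-\bar F]^q(t,x)\le C_A\int_0^t\frac1{(1+s)^2}\int_{\R^3}\jb v^{-4}\,[F-\mu]^q(t-s,x-sv)\,dv\,ds .
\]
The inner integral is always at most $C_A$, so the times $s\le1/N$ contribute at most $C_A/N$. For $s\ge1/N$, Lemmas \ref{entropy} and \ref{disp} bound the inner integral by $C_A/N+C_{A,N}\E(F(t-s))$. The claim follows from \eqref{ent}.
\end{proof}

\subsection{Global existence and uniqueness}

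\begin{proof}[Proof of Theorem \ref{main}]
Put $A=2C_1L^2$ and $\tau=c_*/(C_1L^2)$. Choose $N$ large and then $\varepsilon_0$ small, so that the constants of Lemma \ref{avg} satisfy
\[
\frac{C_A}N+C_{A,N}\,\varepsilon_0\le\min\{\delta_0,1/A\}^q .
\]
We claim that for every integer $k\ge0$ there is a mild solution on $[0,k\tau]$ which satisfies \eqref{cons}, \eqref{ent} and
\[
0\le F\le C_1L^2m,\qquad \|F(k\tau)-\mu\|_*<\infty,
\]
and which is continuous if $F_0$ is. This is clear for $k=0$. If it holds for $k$, then Proposition \ref{local}, applied at time $k\tau$ with $C_1L^2$ in place of $L$, extends the solution to $[0,(k+1)\tau]$. The extension has all the listed properties, except that the upper bound is only $F\le Am$. Lemmas \ref{avg} and \ref{sup} improve this to $F\le C_1L^2m$, which proves the claim.

Thus $F$ is global, and $|w_\beta f|=|F-\mu|/m\le C_1L^2\le\tilde C_1\bar M^2$. Uniqueness is part of Proposition \ref{local}.
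\end{proof}

\subsection{Positive lower bound of density}

\begin{proof}[Proof of Corollary \ref{cor}]
By H\"older's inequality and \eqref{Fbar},
\[
\int_{\R^3}|F-\mu|\,dv\le C[F-\bar F]+\bar M\int_{\R^3}e^{-\nu t}m\,dv .
\]
The first term is at most $\frac14$ for small $\varepsilon_0$, by Lemma \ref{avg}. The second tends to zero as $t\to\infty$.
\end{proof}

\section{Appendix}

\subsection{Estimates on the collision operator}\label{sec:coll}

\begin{proof}[Proof of Lemma \ref{coll}]
Put $\sigma=|\cos\theta|\sin\theta$. Double integrals are taken over $(u,\omega)\in\R^3\times\Sph^2$.

\smallskip
\noindent{\it Step 1. The weights.}
The identity $|u'|^2+|v'|^2=|u|^2+|v|^2$ gives $\mu(u')\mu(v')=\mu(u)\mu(v)$ and
\[
\jb v\le\jb{u'}\jb{v'},\qquad \jb v\le\jb{u'}+\jb{v'},\qquad \jb{u'},\jb{v'}\le\jb u\jb v .
\]
Since $\jb v\le\jb u+|v-u|$ and $|v-u||\cos\theta|=|u'-u|$, we have
\[
\jb v|\cos\theta|\le\jb u+|u'-u|\le2\jb u\jb{u'} .
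\]
In the same way, $|v-u|\sin\theta=|v'-u|$ gives $\jb v\sin\theta\le2\jb u\jb{v'}$. Therefore
\begin{equation}\label{geom}
\frac{\jb v}{\jb{u'}\jb{v'}}\le\frac1{\jb{u'}}+\frac1{\jb{v'}}\le\frac{4\jb u}{\sigma\jb v}.
\end{equation}
Now $b/\sigma\le C/\sin\theta$ is integrable on $\Sph^2$ and $\beta\ge1$. So \eqref{geom} and \eqref{conv} yield
\[
\frac{\K\sqrt\mu}{\sqrt\mu}=\iint B\sqrt{\mu(u)}\Big\{\frac1{w_\beta(u')}+\frac1{w_\beta(v')}+\frac1{w_\beta(v)}\Big\}\,d\omega du\le C\jb v^{\gamma-1},
\]
which proves \eqref{Kmu}.

\smallskip
\noindent{\it Step 2. A change of variables.}
For every Borel function $\phi\ge0$ on $\R^3$,
\begin{equation}\label{change}
\iint|\cos\theta|^3\phi(v')\,d\omega du=\iint\sin^3\theta\,\phi(u')\,d\omega du=4\pi\int_{\R^3}\phi\,du .
\end{equation}
To see this, write $u=v+z$, so that $v'-v=(z\cdot\omega)\omega$ and $u'-v=z-(z\cdot\omega)\omega$. Rotating $z$ and $\omega$ together shows that none of the three integrals changes when $\phi$ is rotated about $v$. After averaging over rotations, we may thus assume that $\phi$ is radial about $v$. Then
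\[
\phi(v')=\phi(v+|\cos\theta|\,z),\qquad \phi(u')=\phi(v+\sin\theta\,z),
\]
and \eqref{change} follows by scaling $z$ for each fixed $\theta$.

\smallskip
\noindent{\it Step 3. H\"older's inequality.}
Let $h=\jb v^{-1/2}H/m$, so that $\|h\|_{L^q}=[H]$. The left side of \eqref{geom} is at most one and $\beta\ge\frac32$. Hence
\[
\frac{m(u')m(v')}{m(v)}=\sqrt{\mu(u)}\Big(\frac{\jb v}{\jb{u'}\jb{v'}}\Big)^{\beta}\le\sqrt{\mu(u)}\Big(\frac{4\jb u}{\sigma\jb v}\Big)^{3/2}.
\]
Together with $\jb{u'},\jb{v'}\le\jb u\jb v$ and $H(u)\le C\mu(u)^{1/4}h(u)$, this gives
\[
\frac{\jb v}m\,\K_+H+R(H)\le C\iint|v-u|^\gamma\mu(u)^{1/4}\,\frac{|\cos\theta|}{\sigma^{3/2}}\,\{h(u)+h(u')+h(v')\}\,d\omega du .
\]
By \eqref{change}, the function $\sigma^{3/q}\{h(u)+h(u')+h(v')\}$ has norm at most $C[H]$ in $L^q(d\omega du)$. With $p=q/(q-1)$, the right side is therefore at most
\[
C[H]\Big(\int_{\R^3}|v-u|^{p\gamma}\mu(u)^{p/4}du\Big)^{1/p}
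\Big(\int_{\Sph^2}|\cos\theta|^{-p(\frac12+\frac3q)}(\sin\theta)^{-p(\frac32+\frac3q)}d\omega\Big)^{1/p}.
\]
Since $q>3/(3+\gamma)$, we have $p\gamma>-3$, and the first bracket is at most $C\jb v^{p\gamma}$ by \eqref{conv}. Since $q>10$, we have $p(\frac12+\frac3q)<1$ and $p(\frac32+\frac3q)<2$, so the second bracket is finite. This proves \eqref{KR}.
\end{proof}

\subsection{Local-in-time existence}\label{sec:local}

We use two classical facts; see \cite[Chapter 3]{CIP} or \cite[Chapter 1]{Vi}. If $F=F(v)$ is nonnegative and $F/\sqrt\mu$ is bounded, then
\begin{equation}\label{classical}
\int_{\R^3}(1,v,|v|^2)\,Q(F,F)\,dv=0,\qquad\text{and}\qquad
\int_{\R^3}Q(F,F)\ln\frac F\mu\,dv\le0\ \text{ if }\inf\frac F\mu>0 .
\end{equation}
We also note that \eqref{Kmu} and Tonelli's theorem imply
\begin{equation}\label{Kbounded}
\sup\frac{\K|H|}{\sqrt\mu}\le C\sup\frac{|H|}{\sqrt\mu},\qquad \big\|\K|H|\big\|_*\le C\|H\|_* .
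\end{equation}

\begin{proof}[Proof of Proposition \ref{local}]
{\it Step 1. Uniqueness.}
Suppose that $|F|,|\tilde F|\le Am$, $0\le G\le Am$, and
\[
(D+R(F))\tilde F=Q_+(F,F),\qquad (D+R(G))\tilde G=Q_+(G,G).
\]
Then $(D+R(G))(\tilde F-\tilde G)=Q_+(F,F)-Q_+(G,G)-R(F-G)\tilde F$. Since $R(G)\ge0$, \eqref{lip} gives
\begin{equation}\label{diff}
|\tilde F-\tilde G|(t,x,v)\le|\tilde F-\tilde G|(0,x-tv,v)+A\int_0^t(\K|F-G|)(t-s,x-sv,v)\,ds .
\end{equation}
If $F$ and $G\ge0$ are mild solutions with the same data, take $\tilde F=F$ and $\tilde G=G$. Then \eqref{Kbounded} and Gronwall's inequality give $F=G$. For solutions defined only almost everywhere, the same argument works with essential suprema, because $\K$ respects null sets by \eqref{KR}.

\smallskip
\noindent{\it Step 2. Existence.}
We use the usual iteration that preserves positivity (cf.\ \cite{KS,DHWY}). Let $\tau=c_*/L$, and let $X$ be the set of Borel functions on $[0,\tau]\times\Omega\times\R^3$ such that
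\[
0\le F\le2Lm,\qquad \sup_t\|F(t)-\mu\|_*\le2\|F_0-\mu\|_* .
\]
It contains $\mu$, and by Fatou's lemma it is complete for the metric $d(F,G)=\sup|F-G|/\sqrt\mu$. For $F\in X$, let $\tilde F$ solve the linear equation $(D+R(F))\tilde F=Q_+(F,F)$ with data $F_0$. By Lemma \ref{coll},
\[
0\le\tilde F\le(L+C\tau L^2)m\le2Lm
\]
if $c_*$ is small. Apply \eqref{diff} and \eqref{Kbounded}, first with $G=\tilde G=\mu$, and then with any $G\in X$ and its image $\tilde G$. We obtain
\[
\|\tilde F(t)-\mu\|_*\le(1+Cc_*)\|F_0-\mu\|_*,\qquad d(\tilde F,\tilde G)\le Cc_*\,d(F,G).
\]
Thus $F\mapsto\tilde F$ is a contraction of $X$ for small $c_*$, and its fixed point is a mild solution.

If $F\in X$ is continuous, then so are $R(F)$ and $Q_+(F,F)$, by the substitution $u=v+z$ and dominated convergence. Hence, for continuous $F_0$, the contraction preserves the closed set of continuous elements of $X$, and the fixed point is continuous.

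\smallskip
\noindent{\it Step 3. Conservation laws and entropy.}
Let $F$ be the fixed point and $H=F-\mu$. In this step constants may depend on $L$ and $\|F_0-\mu\|_*$. Both $|Q(F,F)+\nu H|$ and $|Q(H,H)|$ are at most $2L\,\K|H|$. So, by \eqref{Kbounded},
\begin{equation}\label{integrable}
\int_\Omega\big(|H|+|Q(F,F)|+|Q(H,H)|\big)\,dx\le C\jb v\sqrt\mu .
\end{equation}
Multiply $DH=Q(F,F)$ by $(1,v,|v|^2)$, and integrate along characteristics and then over $(x,v)$. Fubini's theorem applies by \eqref{integrable}, and \eqref{classical} gives \eqref{cons}.

Since $F$ may vanish, we prove \eqref{ent} through $F_\epsilon=\mu+(1-\epsilon)H$, where $0<\epsilon<1$. We have $\epsilon\mu\le F_\epsilon\le2Lm$, and hence $|\ln(F_\epsilon/\mu)|\le|\ln\epsilon|+C\jb v^2$. Bilinearity and $Q(\mu,\mu)=0$ give $(1-\epsilon)Q(F,F)=Q(F_\epsilon,F_\epsilon)+\epsilon(1-\epsilon)Q(H,H)$. Therefore
\[
D\big\{\mu\,\Phi(F_\epsilon/\mu)\big\}=\big\{Q(F_\epsilon,F_\epsilon)+\epsilon(1-\epsilon)Q(H,H)\big\}\ln\frac{F_\epsilon}\mu .
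\]
Integrating as before and using \eqref{classical} and \eqref{integrable}, we find
\[
\E(F_\epsilon(t))\le\E(F_\epsilon(0))+C\epsilon(1+|\ln\epsilon|).
\]
By convexity, $\E(F_\epsilon(0))\le\E(F_0)$. Letting $\epsilon\to0$ and using Fatou's lemma gives \eqref{ent}.
\end{proof}

\end{document}
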